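\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\diff}{\mathrm{diff}}

\begin{document}
\title{Blow-up and non-uniqueness for the effective gradient flow of reaction-diffusion systems with fast reversible reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
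\maketitle

\paragraph{Abstract:}
The fast-reaction limit of a mass-action reaction-diffusion system with detailed balance is a cross-diffusion system, which is the gradient flow of the free energy on the slow manifold. We show that this effective gradient flow is in general not globally well-posed, even for binary reactions, constant diffusion coefficients and one space dimension. For every $\alpha\in\,]0,1/2[$ we construct a network and a smooth positive solution that blows up like $(x^2+|t-T|)^{-\alpha}$. The range of exponents is optimal. The solution has two different continuations beyond $T$, and both satisfy the energy-dissipation balance. Consequently, for no $p>1$ do all networks admit $\mathrm L^\infty_t\mathrm L^p_x$-bounds that are uniform in the reaction speed, and well-prepared initial data do not guarantee that the fast-reaction limit exists.

\section{Introduction}

Let species $X_1,\dots,X_I$ diffuse in a bounded medium $\Omega\subset\R^d$ and undergo fast binary reactions $X_i+X_j\leftrightharpoons X_k+X_l$, labeled by $r=(i,j,k,l)$. For mass-action kinetics with detailed balance, the concentrations solve
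\begin{equation}\label{eq:RDS}
\dot c^\eps=D\Delta c^\eps-\frac1\eps\sum_r\kappa_r\Big(\frac{c_i^\eps c_j^\eps}{w_iw_j}-\frac{c_k^\eps c_l^\eps}{w_kw_l}\Big)\gamma_r,\qquad \gamma_r=e_i+e_j-e_k-e_l,
\end{equation}
with no-flux boundary conditions. Here $D=\mathrm{diag}(\delta_1,\dots,\delta_I)$, and $\delta_i,w_i,\kappa_r$ are positive constants. The reaction terms are quadratic and conserve mass. Hence, for each $\eps>0$, smooth positive data give a unique global classical solution \cite{FMT}. Let $Q$ be a matrix whose rows form a basis of the conservation laws, so that $\ker Q=\mathrm{span}\{\gamma_r\}$. The formal limit $\eps\to0$ is
\begin{equation}\label{eq:limit}
\partial_t Qc=\Delta QDc,\qquad \frac{c_ic_j}{w_iw_j}=\frac{c_kc_l}{w_kw_l}\quad\text{for all }r.
\end{equation}
The aim of this paper is to decide whether \eqref{eq:limit} inherits the global well-posedness of \eqref{eq:RDS}.

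For one reaction between two species, the limit is a scalar diffusion equation. Bothe and Hilhorst \cite{BH} proved convergence in this case, using $\eps$-uniform $\mathrm L^\infty$-bounds. Stephan \cite{Ste} performed the limit for a linear reaction on the level of the gradient structure. He proved EDP-convergence with tilting and identified the effective dissipation potential. The same program was carried out for nonlinear reactions without diffusion in \cite{MPS}; see \cite{HMS} for the variational theory with diffusion. With several conservation laws, \eqref{eq:limit} is a cross-diffusion system. For $X_1+X_2\leftrightharpoons X_3$, Bothe, Pierre and Rolland \cite{BPR} obtained convergence along subsequences to a weak solution, as well as local strong solutions. They proved uniqueness of weak solutions under restrictions on the diffusion coefficients and left the general case open; see also \cite{DDJ}. For bounded solutions of certain cross-diffusion systems with an entropy, partial regularity \cite{BRZ} and weak-strong uniqueness \cite{GHJ} are known.

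Three questions therefore remain for general networks. Do smooth solutions of the effective system stay smooth? Are there $\eps$-uniform bounds that allow one to argue as in \cite{BH}? Does the effective gradient system determine the evolution, so that the whole family $c^\eps$ converges?

The main result, Theorem \ref{thm:main}, together with Theorem \ref{thm:limit} answers all three questions negatively, already for $d=1$. We construct a solution of \eqref{eq:limit} with smooth positive data that blows up at a single point of space-time. It loses $\mathrm L^p$-integrability for any prescribed $p>1$, and then it branches into two solutions. Both branches are smooth again and satisfy the energy-dissipation balance with equality. Both are fast-reaction limits for well-prepared data prescribed at the blow-up time.

Singular solutions of parabolic systems have been constructed by choosing first the solution and then the coefficients. We refer to Star\'a and John \cite{SJ}, Mooney \cite{Moo} and, for linear equations in one space dimension, Auscher, Egert and Kosmala \cite{AEK}. Non-uniqueness for degenerate cross-diffusion systems with drifts and segregated data was found in \cite{CJSY,EP}. Our situation is more rigid. The nonlinearity in \eqref{eq:limit} is fixed by finitely many chemical constants, the system is uniformly parabolic, and there is neither a drift nor a supply through the boundary. To our knowledge, neither blow-up nor non-uniqueness was known for \eqref{eq:limit}.

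The proof starts from the mechanism of Pierre and Schmitt \cite{PS}: the linear equation $\rho_t=(a\rho)_{xx}$ has unbounded solutions for suitable coefficients $a(t,x)$ that lie between positive constants. The task is to let the chemical equilibria generate such coefficients themselves. We first do this for an idealized system, in which two carrier molecules bind very many ligands. This system contains arbitrary convex functions, and we fit them to a self-similar solution. That solution is symmetric under a permutation of the species before the blow-up and asymmetric afterwards. Obtaining non-uniqueness from forward self-similar solutions follows an idea of Jia and \v Sver\'ak \cite{JS}. A Fredholm argument then transfers the solution to a finite network, and a stable-manifold argument transfers it to a bounded interval.

\section{Gradient system of the reaction-diffusion system}

\subsection{The gradient structure}

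Following \cite{Mie,MPPR,Ste}, equation \eqref{eq:RDS} is the gradient flow equation $\dot c=\partial_\xi\cR^*_\eps(c,-\D\cE(c))$ for
\begin{gather*}
\cE(c)=\int_\Omega\sum_iw_iE_B(c_i/w_i)\dd x,\qquad
\cR^*_\diff(c,\xi)=\frac12\int_\Omega\sum_i\delta_ic_i|\nabla\xi_i|^2\dd x,\\
\cR^*_\eps(c,\xi)=\cR^*_\diff(c,\xi)+\frac1\eps\sum_r\kappa_r\int_\Omega\Big(\frac{c_ic_jc_kc_l}{w_iw_jw_kw_l}\Big)^{1/2}\mathsf C^*(\gamma_r\cdot\xi)\dd x,
\end{gather*}
where $E_B(z)=z\log z-z+1$ and $\mathsf C^*(z)=4(\cosh(z/2)-1)$. Likewise, \eqref{eq:limit} is the gradient flow equation for $\cE$ and the effective potential
\[
\cR^*_\eff=\cR^*_\diff+\chi_{\{\gamma_r\cdot\xi=0\text{ for all }r\}},
\]
which has the form found in \cite{Ste}.

\subsection{Effective gradient flow equation}

Let $q_i$ be the columns of $Q$. The positive part of the slow manifold is
\[
\cM=\{c:\ c_i=w_i\e^{q_i\cdot\xi}\text{ for some }\xi\}.
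\]
The map $\xi\mapsto Qc$ is the gradient of the function $\sum_iw_i\e^{q_i\cdot\xi}$, whose Hessian is positive definite. Hence $Q$ maps $\cM$ diffeomorphically onto an open set $\mathcal O$. In the coarse-grained variable $u=Qc$, system \eqref{eq:limit} reads
\begin{equation}\label{eq:F}
u_t=\Delta F(u),\qquad F(Qc):=QDc\quad\text{for }c\in\cM.
\end{equation}
Binary reactions conserve the number of molecules, so $\cM$ and $\mathcal O$ are cones and $F$ is $1$-homogeneous. With $C=\mathrm{diag}(c)$ we have $\D F=(QDCQ^{\mathrm T})(QCQ^{\mathrm T})^{-1}$. Thus the eigenvalues of $\D F$ lie in $[\min_i\delta_i,\max_i\delta_i]$.

\begin{defn}\label{def:sol}
A function $c\in\mathrm C([0,T_1];\mathrm L^1(\Omega))$ with values in $\cM$ a.e.\ and with $\sqrt{c_i}\in\mathrm L^2(0,T_1;\mathrm H^1(\Omega))$ is a \emph{solution of the effective gradient flow} if it solves \eqref{eq:limit} weakly with no-flux boundary conditions, $\cE(c(0))<\infty$, and for all $t\in[0,T_1]$
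\begin{equation}\label{eq:EDB}
\cE(c(t))+\int_0^t\!\!\int_\Omega\sum_i\delta_i\frac{|\nabla c_i|^2}{c_i}\dd x\dd t'=\cE(c(0)).
\end{equation}
\end{defn}

At all times at which $c$ is smooth and positive, the inner integral equals $\cR_\eff(c,\dot c)+\cR^*_\eff(c,-\D\cE(c))$. For our solutions, \eqref{eq:EDB} is therefore the usual energy-dissipation balance.

\section{Blow-up and non-uniqueness result}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\alpha\in\,]0,1/2[$ and $\Omega=\,]{-1},1[$. There are a finite network of binary reactions, constants $\delta_i,w_i>0$, times $0<T<T_1$, and two solutions $c^+,c^-$ of the effective gradient flow on $[0,T_1]$ with the following properties.
\begin{enumerate}
\item Both are smooth and positive on $([0,T_1]\times\overline\Omega)\setminus\{(T,0)\}$.
\item There is $C>0$ with $C^{-1}\le(x^2+|t-T|)^\alpha\,c_i^\pm(t,x)\le C$ for all $i,t,x$.
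\item We have $c^+(t)=c^-(t)$ for $t\le T$, and $c^+(t)\ne c^-(t)$ for $T<t\le T_1$.
\end{enumerate}
Moreover, $c^-=\sS c^+$ for an involutive permutation $\sS$ of the species that leaves $\delta$, $w$ and the set of reactions invariant.
\end{thm}

Conservation of mass excludes $\alpha\ge1/2$, so the range of exponents is optimal. The proof is given in Sections \ref{sec:profile} and \ref{sec:local}.

\subsection{Consequences for the fast-reaction limit}

\begin{thm}\label{thm:limit}
Consider the network of Theorem \ref{thm:main} with arbitrary $\kappa_r>0$. Let $c^\eps$ solve \eqref{eq:RDS} with the smooth initial datum $c^\pm(0)$.
\begin{enumerate}
\item For all $i$ and all $p\in[1/(2\alpha),\infty]$ we have $\sup_{t\le T}\|c_i^\eps(t)\|_{\mathrm L^p}\to\infty$ as $\eps\to0$.
\item There are smooth data $c_0^\eps$ with values in $\cM$ such that $c_0^\eps\to c^\pm(T)$ in $\mathrm L^1$ and $\cE(c^\eps_0)\to\cE(c^\pm(T))<\infty$, but the corresponding solutions of \eqref{eq:RDS} do not converge. Both $c^+(T+\cdot)$ and $c^-(T+\cdot)$ are accumulation points in $\mathrm C([0,\frac12(T_1-T)];\mathrm L^1)$.
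\item If all $\kappa_r$ are equal, neither $c^+$ nor $c^-$ is an accumulation point of $c^\eps$ in $\mathrm L^1([0,T_1]\times\Omega)$.
\end{enumerate}
\end{thm}

We use the following relative-entropy estimate, in the spirit of \cite{Fis}.

\begin{lem}\label{lem:conv}
Let $c$ be a smooth positive no-flux solution of \eqref{eq:limit} on $[0,T']\times\overline\Omega$, and let $c^\eps$ solve \eqref{eq:RDS} with the same initial datum. Then $\sup_{t\le T'}\|c^\eps(t)-c(t)\|_{\mathrm L^1}\le C\sqrt\eps$.
\end{lem}

\begin{proof}
We have $\dot c-D\Delta c=\sum_r\lambda_r\gamma_r$ with bounded $\lambda_r$. Put $z_i=c_i^\eps/c_i$ and $H=\int\sum_ic_iE_B(z_i)\dd x$. Diffusion contributes $-\int\sum_i\delta_ic_i|\nabla z_i|^2/z_i\dd x\le0$ to $\dot H$. Since $(p-q)\log(p/q)\ge4(\sqrt p-\sqrt q)^2$, we obtain for some $c_0>0$
\[
\dot H\le\sum_r\int_\Omega\Big\{C|z_i+z_j-z_k-z_l|-\frac{c_0}\eps\big(\sqrt{z_iz_j}-\sqrt{z_kz_l}\big)^2\Big\}\dd x.
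\]
Now use $z_i+z_j=(\sqrt{z_i}-\sqrt{z_j})^2+2\sqrt{z_iz_j}$ and $(\sqrt z-1)^2\le E_B(z)$. Young's inequality gives $\dot H\le CH+C\eps$. Gronwall's lemma and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:conv} and Fatou's lemma, $\liminf_{\eps\to0}\|c_i^\eps(t)\|_{\mathrm L^p}\ge\|c_i^\pm(t)\|_{\mathrm L^p}$ for each $t<T$. The right-hand side is unbounded as $t\to T$, which proves Part 1.

For Part 2, take $t_n\searrow T$ and let $c^{(n)}$ be $c^+$ for even $n$ and $c^-$ for odd $n$. By dominated convergence, $c^{(n)}(t_n)\to c^\pm(T)$ in $\mathrm L^1$, together with the energies. By Lemma \ref{lem:conv} there are $\eps_n\searrow0$ such that the solution of \eqref{eq:RDS} with $\eps=\eps_n$ and datum $c^{(n)}(t_n)$ stays within $\mathrm L^1$-distance $1/n$ of $c^{(n)}(t_n+\cdot)$. Put $c_0^\eps=c^{(n)}(t_n)$ for $\eps_{n+1}<\eps\le\eps_n$.

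In Part 3, uniqueness for \eqref{eq:RDS} gives $\sS c^\eps=c^\eps$, whereas $\sS c^\pm\neq c^\pm$.
\end{proof}

\section{Construction of a self-similar solution}\label{sec:profile}

From now on $\alpha$ is fixed, and the singular point is the origin of the $(t,x)$-plane. We use the classical theory of systems $z_t=Az_{xx}+f$ that are parabolic in the sense of Petrovskii, see \cite{Eid}, \cite[Ch.~9]{Fri} and \cite[Ch.~VII]{LSU}. We need Gaussian bounds for the fundamental solution and its gradient, and local Schauder and $\mathrm W^{2,1}_2$-estimates. The local estimates hold with the $\mathrm L^2$-norm of $z$ as lower-order term. They hold up to the initial time if the norm of the initial datum is added.

\subsection{Homogeneous functions}

We introduce the coordinates
\[
\ell=(t^2+x^4)^{1/4},\qquad s=\arctan(t/x^2)\in J:=[-\pi/2,\pi/2].
\]
Let $H^\beta$ be the space of smooth functions on $\R^2\setminus\{0\}$ that are even in $x$ and satisfy $f(\nu^2t,\nu x)=\nu^\beta f(t,x)$ for $\nu>0$. Smooth even functions of $x$ are smooth functions of $x^2$, so $H^\beta=\ell^\beta\,\mathrm C^\infty(J)$. We identify $H^0$ with $\mathrm C^\infty(J)$, and a prime denotes $\mathrm d/\mathrm ds$. A statement holds \emph{on} an interval $J'\subset J$ if it holds in the region $\{s\in J'\}$. We call $(u,v)\in(H^{-2\alpha})^2$ a \emph{conservative pair} if $u_t=v_{xx}$.

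\begin{lem}\label{lem:hom}
\begin{enumerate}
\item On any interval, the conservative pairs are exactly the pairs $(Y_{xx},Y_t)$ with $Y\in H^{2-2\alpha}$. The potential $Y$ is given by
\[
Y=\frac{xM+2tv}{2-2\alpha},\qquad M=\frac{xu+2tv_x}{1-2\alpha}=Y_x.
\]
\item Let $\Phi_\delta$ be the heat kernel of $\partial_t-\delta\partial_x^2$ and $h\in H^{-2\alpha-2}$. Then the space-time convolution $c=\Phi_\delta*h$ lies in $H^{-2\alpha}$ and solves $c_t-\delta c_{xx}=h$.
\end{enumerate}
\end{lem}

\begin{proof}
Euler's relation $xu_x+2tu_t=-2\alpha u$, and the same relation for $v$, give $M_x=u$ and $M_t=v_x$. Using them once more we get $Y_x=M$ and $Y_t=v$.

In Part 2, $h$ is integrable on $\{\ell<1\}$ because $2\alpha+2<3$. Elsewhere it is bounded by $C(1+|t|)^{-1-\alpha}$. Hence $c$ is a locally integrable, homogeneous distributional solution. It is smooth off the origin by hypoellipticity.
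\end{proof}

For a positive conservative pair $(\rho,v)$ and $m\in H^0$ we put $\cL m=(\rho m)_t-(vm)_{xx}$. We have $\cL m=\rho m_t-vm_{xx}-2v_xm_x$ and $2tm_t=-xm_x$. Therefore
\begin{equation}\label{eq:flux}
\cL m=-f_x\pm bf\quad\text{at }t=\mp1,\qquad\text{where } f=vm_x,\quad b=\big(\tfrac12-\alpha\big)\frac Mv.
\end{equation}
Since $M=\int_0^x\rho$, the quotient $b/x$ is a positive element of $H^0$.

\begin{lem}[Extension]\label{lem:ext}
Let $(\rho_j,v_j)$, $j=1,2$, be positive conservative pairs with $v_1/\rho_1<v_2/\rho_2$ and operators $\cL_j$. Let $\lambda\in H^{-2\alpha-2}$. Then every solution $(m_1,m_2)$ of $\cL_1m_1+\cL_2m_2=-\lambda$ on finitely many disjoint closed intervals extends to a solution on $J$.
\end{lem}

\begin{proof}
Put $c=\Phi_1*\lambda$. The equation says that $(c+\sum_j\rho_jm_j,\ c+\sum_jv_jm_j)$ is a conservative pair. Extend its potential $Y$ smoothly to $J$. Then solve the invertible linear system $\sum_j\rho_jm_j=Y_{xx}-c$, $\sum_jv_jm_j=Y_t-c$.
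\end{proof}

\subsection{The carrier system}

The state of the idealized system is
\[
\omega=\big((c_1^l,c_2^l)_{l=1,\dots,k},\ \rho_1,\rho_2,\ \vartheta,\ \zeta\big),\qquad c^l_i>0,\quad\rho_j>0,\quad\vartheta\in\R,\quad\zeta\in\R^2.
\]
We put $\varphi^l=\log(c_2^l/c_1^l)$ and $\theta=(\varphi,\vartheta,\zeta)\in\R^{k+3}$. One may think of $\theta$ as the chemical potentials of $k+3$ ligands. Then $c_1^l$ and $c_2^l$ describe a molecule without and with ligand $l$, and $\rho_1,\rho_2$ describe two carriers with mean loads $\nabla g_j(\theta)$ and diffusion coefficients $a_j(\theta)$. The \emph{carrier system} is $U(\omega)_t=V(\omega)_{xx}$, where
\begin{equation}\label{eq:UV}
U=\begin{pmatrix}(c_1^l+c_2^l)_l\\ (\rho_j)_j\\ \sum_lc_2^le_l+\sum_j\rho_j\nabla g_j(\theta)\end{pmatrix},\qquad
V=\begin{pmatrix}(\delta_1^lc_1^l+\delta_2^lc_2^l)_l\\ (a_j(\theta)\rho_j)_j\\ \sum_l\delta_2^lc_2^le_l+\sum_ja_j(\theta)\rho_j\nabla g_j(\theta)\end{pmatrix}.
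\end{equation}
Let $\sS$ be the reflection $\zeta\mapsto-\zeta$. We call $(a_j,g_j)$ \emph{admissible} on a bounded, open, convex, $\sS$-invariant set $\Theta$ if they are smooth and $\sS$-invariant, with $a_j>0$ and $\D^2g_j>0$ on $\overline\Theta$.

\begin{prop}\label{prop:carrier}
There are $k$, constants $0<\delta_1^l<\delta_2^l$, admissible $(a_j,g_j)$, and a solution $\omega$ of the carrier system with $c_i^l,\rho_j\in H^{-2\alpha}$, $\theta\in H^0$ and $\theta(J)\subset\Theta$, such that:
\begin{enumerate}
\item $(\varphi,\vartheta):J\to\R^{k+1}$ is an embedding, and $a_1(\theta)<a_2(\theta)$ on $J$;
\item $\zeta=0$ for $s\le0$, and $\zeta\ne0$ for $s>0$.
\end{enumerate}
\end{prop}

We first choose $\omega$ and the loads $m_j=\nabla g_j(\theta)$ as functions of $(t,x)$, and only then $g_j$. For smooth curves $\theta,m:J\to\R^n$ define
\[
\sB[\theta,m](s,\tilde s)=\frac1{(\tilde s-s)^2}\int_s^{\tilde s}\big(m(\sigma)-m(s)\big)\cdot\theta'(\sigma)\dd\sigma.
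\]
This function is continuous on $J^2$ and equals $\frac12m'\cdot\theta'$ on the diagonal. It depends continuously on $\theta,m\in\mathrm C^1$. The next lemma is a convex extension result of the type proved by Ghomi \cite{Gho}.

\begin{lem}\label{lem:convex}
If $\sB[\theta,m]>0$ on $J^2$, then $\theta$ is an embedding, and there is a smooth $g$ on $\R^n$ with $\D^2g>0$ and $\nabla g(\theta(s))=m(s)$.
\end{lem}

\begin{proof}
Symmetrizing $\sB$ gives $(m(\tilde s)-m(s))\cdot(\theta(\tilde s)-\theta(s))\ge c_0(\tilde s-s)^2$, so $\theta$ is an embedding. Extend the curves to a slightly larger compact interval on which still $\sB>0$. Let $\gamma'=m\cdot\theta'$ and
\[
\tilde g(y)=\max_s\big\{\gamma(s)+m(s)\cdot(y-\theta(s))+\eta|y-\theta(s)|^2\big\}.
\]
Then $\D^2\tilde g\ge2\eta$ in the sense of distributions. For $y=\theta(\tilde s)$, the expression in braces equals
\[
\gamma(\tilde s)-\sB[\theta,m](s,\tilde s)(\tilde s-s)^2+\eta|\theta(\tilde s)-\theta(s)|^2.
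\]
For small $\eta>0$ it has a unique, nondegenerate maximum at $s=\tilde s$. By the implicit function theorem, $\tilde g$ is smooth near $\theta(J)$ and has the required gradient. Let $\chi$ be a cut-off that equals $1$ near $\theta(J)$ and is supported where $\tilde g$ is smooth. Put $g=\chi\tilde g+(1-\chi)\hat g$ with a mollification $\hat g$ of $\tilde g$. Since $\hat g\to\tilde g$ in $\mathrm C^2$ on $\operatorname{supp}\chi$, a fine mollification gives $\D^2g\ge\eta$.
\end{proof}

\subsection{Construction of the solution of the carrier system}

We begin with a pair of Pierre--Schmitt type that has the right signs at the ends of $J$.

\begin{lem}\label{lem:base}
There are $0<\delta_1<\delta_2$ and positive $c_1,c_2\in H^{-2\alpha}$ with
\[
\lambda:=(\partial_t-\delta_2\partial_x^2)c_2=-(\partial_t-\delta_1\partial_x^2)c_1
\]
such that $\lambda$ and $\varphi=\log(c_2/c_1)$ have the following properties.
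\begin{enumerate}
\item $\lambda<0$ and $\varphi'<0$ at $s=-\pi/2$.
\item $\lambda=0$ on a neighborhood of $[0,\pi/2]$.
\item $\varphi'(0)\ne0$, $\varphi'(\pi/2)\ne0$ and $\varphi(0)\ne\varphi(\pi/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\le0$ and large $R$ put
\[
M=x\,(x^2-t)^{-1/2}(x^2-R^2t)^{1/2-\alpha},\qquad\rho=M_x>0,\qquad v=-\int_{|x|}^\infty M_t\dd y.
\]
This is a conservative pair on $[-\pi/2,0]$, and
\[
M_t=\frac M2\Big(\frac1{x^2-t}-\frac{(1-2\alpha)R^2}{x^2-R^2t}\Big).
\]
If $(1-2\alpha)R^2>1$, then $v>0$ at $t=0$. Moreover, $v(-1,\cdot)$ first increases on $[0,\infty[$ and then decreases to $0$. In the integral for $v(-1,0)$, the second term of $M_t$ contributes at least $c_0R^{1-2\alpha}(R-1)$, from $1\le y\le R$. The first term contributes at most $R^{1-2\alpha}\int_0^\infty(1+y^2)^{-1/2-\alpha}\dd y$ in modulus. Hence $v>0$ for large $R$.

Next add $\Lambda x^4\chi(x/\eta)$ to the potential $Y(-1,x)$, with an even cut-off $\chi$ equal to $1$ near $0$, and extend homogeneously. This changes $\rho$ and $v$ by $O(\Lambda\eta^2)$. At $(-1,0)$ it leaves $\rho$, $v$ and $v_{xx}=\alpha\rho$ unchanged, and it increases $\rho_{xx}$ by $24\Lambda$. Taking $\Lambda$ large and then $\eta$ small, we keep positivity, and $a=v/\rho$ satisfies $a_{xx}(-1,0)<0$. Choose $\delta_2>\max a$ and $0<\delta_1<\min a$, and put
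\begin{equation}\label{eq:c12}
c_1=\frac{\delta_2\rho-v}{\delta_2-\delta_1},\qquad c_2=\frac{v-\delta_1\rho}{\delta_2-\delta_1}.
\end{equation}
Then $\rho_t=v_{xx}$ is the required identity for $\lambda$. Since $\varphi$ is an increasing function of $a$, we have $\varphi'(-\pi/2)<0$. At $(-1,0)$,
\[
(\delta_2-\delta_1)\lambda=\alpha\rho\,(a-\delta_1-\delta_2)+\delta_1\delta_2\rho_{xx},
\]
which is negative if $\delta_1$ is small. This proves Part 1.

To continue the pair to $t>0$, consider
\[
h(t,x)=\int_{-\infty}^{\min(t,0)}|t'|^{-\alpha-1/2}\,\Phi_1(t-t',x)\dd t'.
\]
This function is positive and homogeneous of degree $-2\alpha$. It solves $h_t=h_{xx}$ for $s>-\pi/2$. Let $\tilde c_i$ be the multiple of $h(\delta_it,x)$ that equals $c_i$ at $t=0$, and let $\tilde Y$ be the potential of $(\tilde c_1+\tilde c_2,\delta_1\tilde c_1+\delta_2\tilde c_2)$. By Lemma \ref{lem:hom}, $Y-\tilde Y$ vanishes to second order at $s=0$.

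Replace $Y$ by $\tilde Y+\chi(s/\eta)(Y-\tilde Y)$, where now $\chi=1$ on $]{-\infty},-2]$ and $\chi=0$ on $[-1,\infty[$. Near $s=0$ we have $s_t=O(\ell^{-2})$, $s_x=O(|s|\ell^{-1})$ and $s_{xx}=O(|s|\ell^{-2})$. So in the transition zone, $Y_t$ and $Y_{xx}$ differ from $\tilde Y_t$ and $\tilde Y_{xx}$ by $O(\eta\ell^{-2\alpha})$. For small $\eta$, formula \eqref{eq:c12} therefore defines positive functions on $J$, and Part 2 holds.

For $t\ge0$ we have $\varphi=\mathrm{const}+\log h(\delta_2t,x)-\log h(\delta_1t,x)$. Since $h(0,x)=C|x|^{-2\alpha}$ and $h(t,0)=\tilde Ct^{-\alpha}$, the heat equation gives
\[
\varphi_t(0,1)=2\alpha(2\alpha+1)(\delta_2-\delta_1),\qquad\varphi_{xx}(1,0)=\alpha\big(\delta_1^{-1}-\delta_2^{-1}\big).
\]
Finally, the values of $\varphi$ at $s=\pi/2$ and $s=0$ differ by $-\alpha\log(\delta_2/\delta_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carrier}]
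\emph{Step 1: The pairs $c^l$.}
We use rescaled copies $c_i^l(t,x)=c_i(\nu_lt,x)$ of the functions from Lemma \ref{lem:base}, with $\delta_i^l=\nu_l\delta_i$. Denote the corresponding functions by $\lambda^l$ and $\varphi^l$.

For $t\ge0$, regard the function $\varphi$ of that lemma as a function of $\tau=t/x^2\in[0,\infty]$. The copies are $\varphi(\nu\tau)$. Any two different points $\tau,\tilde\tau$ are separated by some copy. Indeed, $\varphi(\nu\tau)=\varphi(\nu\tilde\tau)$ for all $\nu>0$ would force equal values at $\tau=0$ and $\tau=\infty$. At every point some copy also has a nonzero $s$-derivative: at the end points by Part 3 of the lemma, and elsewhere because $\varphi$ is not constant.

By compactness, finitely many copies give an embedding of $[0,\pi/2]$. From now on $\varphi=(\varphi^1,\dots,\varphi^k)$. We can choose $J_-=[-\pi/2,s_0]$ and $J_+=[s_1,\pi/2]$ with $-\pi/2<s_0<s_1<0$ such that, for all $l$,
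\begin{equation}\label{eq:zones}
\lambda^l<0,\ (\varphi^l)'<0\ \text{ on }J_-,\qquad\lambda^l=0\ \text{ on }J_+,\qquad\varphi|_{J_+}\text{ is an embedding}.
\end{equation}

\emph{Step 2: The carriers.}
Let $(\rho,v)=(c_1+c_2,\delta_1c_1+\delta_2c_2)$. For small $\sigma>0$ put $\sigma_1=\sigma$, $\sigma_2=1/\sigma$ and
\[
\rho_j(t,x)=\rho(\sigma_jt,x),\qquad v_j(t,x)=\sigma_jv(\sigma_jt,x).
\]
These are positive conservative pairs, and their coefficients in \eqref{eq:flux} are $b_j(t,x)=b(\sigma_jt,x)/\sigma_j$. For small $\sigma$ we have $v_1/\rho_1<v_2/\rho_2$, and $b_1>b_2$ for $x>0$. We claim that, for small $\sigma$, there are $\hat m_j\in H^0$ with $\cL_1\hat m_1+\cL_2\hat m_2=0$ and
\begin{equation}\label{eq:order}
\hat m_j'>0\text{ on }[s_0,s_1],\qquad\hat m_j<\hat m_j(s_0)\text{ for }s<s_0,\qquad\hat m_j>\hat m_j(s_1)\text{ for }s>s_1.
\end{equation}

We work at $t=-1$, where $[s_0,s_1]$ corresponds to an interval $[x_0,x_1]\subset\,]0,\infty[$. Fix $x_2>x_1$. Choose $0\le f\in\mathrm C_c^\infty(]0,\infty[)$, nondecreasing on $]0,x_2]$, with $f>0$ and $f_x>0$ on $[x_0,x_2]$. Let $f$ grow so fast on $[x_1,x_2]$ that
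\begin{equation}\label{eq:bump}
(1-2\alpha)\int_{x_1}^{x_2}y^{2\alpha-2}f\dd y>x_1^{2\alpha-1}f(x_1).
\end{equation}
Define
\[
f_1=\frac{f_x-b_2f}{b_1-b_2},\qquad f_2=f-f_1,\qquad\hat m_j=\int_0^{|x|}\frac{f_j}{v_j}\dd y.
\]
These functions are constant for small and for large $|x|$, and we continue them by the latter constant to $t\ge0$. By \eqref{eq:flux} they solve $\cL_1\hat m_1+\cL_2\hat m_2=0$.

As $\sigma\to0$, uniformly on $\operatorname{supp}f$, the functions $\sigma b_1$, $v_1/\sigma$ and $\sigma^{1-\alpha}v_2$ converge to positive multiples of $x$, $x^{-2\alpha}$ and $1$, respectively, while $b_2\to0$. Hence $\partial_x\hat m_1$ and $\sigma^{\alpha-1}\partial_x\hat m_2$ converge uniformly to positive multiples of $x^{2\alpha-1}f_x$ and $f$. The primitive of $f$ satisfies \eqref{eq:order}. So does the primitive of $x^{2\alpha-1}f_x$: it is nondecreasing up to $x_2$, and for $x\ge x_2$
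\[
\int_{x_1}^xy^{2\alpha-1}f_y\dd y=x^{2\alpha-1}f(x)-x_1^{2\alpha-1}f(x_1)+(1-2\alpha)\int_{x_1}^xy^{2\alpha-2}f\dd y
\]
is bounded below by a positive constant, by \eqref{eq:bump}. Property \eqref{eq:order} is open under this convergence, which proves the claim. We now fix $\sigma$.

\emph{Step 3: Convexity on $J_-$ and $J_+$.}
We need loads $m_j^l\in H^0$ with
\begin{equation}\label{eq:ligand}
\cL_1m_1^l+\cL_2m_2^l=-\lambda^l.
\end{equation}
Let $\bar v$ and $\bar b$ belong to the pair $(\rho_1+\rho_2,v_1+v_2)$. On $J_-$ we take $m_1^l=m_2^l$ with $\bar v\,\partial_xm_j^l=f$ at $t=-1$, where $f_x=\bar bf+\lambda^l$ and $f(0)=0$. By \eqref{eq:flux} this solves \eqref{eq:ligand}. By \eqref{eq:zones} we have $(m^l_j)'<0$ on $J_-$, including the end point $-\pi/2$. On $J_+$ we take $m_j^l=0$. Lemma \ref{lem:ext} extends these functions to a solution on $J$. With $m_j=(m_j^l)_l$ we have $\sB[\varphi,m_j]>0$ on $J_-^2$.

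Next put $h^l=(\cL_1+\cL_2)\varphi^l$. For small $\eta>0$ we make the replacements
\[
m_j^l\to m_j^l+\eta\varphi^l,\qquad c_1^l\to c_1^l+\eta\,\Phi_{\delta_1^l}*h^l,\qquad c_2^l\to c_2^l-\eta\,\Phi_{\delta_2^l}*h^l.
\]
This changes $\lambda^l$ into $\lambda^l-\eta h^l$. It preserves \eqref{eq:ligand} and the conservation law for $c_1^l+c_2^l$. The new vector $\varphi_\eta=(\log(c_2^l/c_1^l))_l$ converges smoothly to $\varphi$ as $\eta\to0$. On $J_+^2$ we obtain, uniformly,
\[
\eta^{-1}\sB[\varphi_\eta,m_j]=\sB[\varphi_\eta,\varphi]\to\sB[\varphi,\varphi]=\frac{|\varphi(\tilde s)-\varphi(s)|^2}{2(\tilde s-s)^2}>0,
\]
where positivity holds because $\varphi|_{J_+}$ is an embedding. We fix a small $\eta$ and write $\varphi$ for $\varphi_\eta$. Then $\sB[\varphi,m_j]>0$ on $J_-^2\cup J_+^2$.

\emph{Step 4: Convexity on $J$.}
Choose $\psi\in H^0$ with $\psi'>0$ on $]s_0,s_1[$ and $\psi'=0$ elsewhere. By \eqref{eq:order}, $\sB[\psi,\hat m_j]$ is nonnegative and vanishes only on $J_-^2\cup J_+^2$. Put $\vartheta=\Lambda\psi$ and $\theta_0=(\varphi,\vartheta)$. By compactness,
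\[
\sB[\theta_0,(m_j,\hat m_j)]=\sB[\varphi,m_j]+\Lambda\,\sB[\psi,\hat m_j]>0\quad\text{on }J^2
\]
for large $\Lambda$. By Lemma \ref{lem:convex}, $\theta_0$ is an embedding, and there are $g_j^0$ with $\D^2g^0_j>0$ and $\nabla g_j^0(\theta_0)=(m_j,\hat m_j)$.

Along an embedded arc, every smooth function is the restriction of a smooth function, and every smooth vector field is the restriction of a gradient. In particular, $v_j/\rho_j=a_j(\theta_0)$ for smooth positive functions $a_j$ on $\R^{k+1}$. All equations of the carrier system now hold, apart from the two belonging to $\zeta$.

\emph{Step 5: Breaking the symmetry.}
At $t=1$ and for $x>0$ put
\[
z(x)=\int_x^\infty\frac1{\bar v(y)}\exp\Big(-\int_0^y\bar b\Big)\dd y>0.
\]
Since $\bar b\ge c_0x$, this function and all its derivatives have Gaussian decay. Extend it homogeneously to $t>0$ and by zero to $t\le0$. By \eqref{eq:flux} we obtain a smooth solution of $(\cL_1+\cL_2)z=0$ for $s<\pi/2$.

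Fix $0<s_2<s_3<\pi/2$. Lemma \ref{lem:ext} provides $\mu_j=(\mu_j^1,\mu_j^2)\in(H^0)^2$ with $\cL_1\mu_1+\cL_2\mu_2=0$ and
\[
\mu_j^1=z\ \text{ for }s\le s_3,\qquad\mu_j^2=0\ \text{ for }s\le s_2,\qquad\mu_j^2=1\ \text{ for }s\ge s_3.
\]
For each $s>0$, the vectors $\mu_1(s)$ and $\mu_2(s)$ lie in a common open half-plane. A partition of unity thus gives $\zeta_0\in(H^0)^2$ with $\zeta_0\cdot\mu_j>0$ for $s>0$ and $\zeta_0=\mu_j=(z,0)$ for $s\le s_2/2$. The matrices
\[
P_j=\mathrm{Id}-\frac{\zeta_0\otimes\zeta_0}{|\zeta_0|^2}+\frac{\mu_j\otimes\mu_j}{\mu_j\cdot\zeta_0}\quad(s>0),\qquad P_j=\mathrm{Id}\quad(s\le0)
\]
are smooth in $s$, symmetric and positive definite, and $P_j\zeta_0=\mu_j$. We extend them from the arc $\theta_0(J)$ to positive definite matrix fields on $\R^{k+1}$. Choose $\gamma_j$ with $\nabla\gamma_j=-\frac12\zeta_0\cdot(\nabla P_j)\zeta_0$ along the arc. For a new small $\eta>0$ set
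\[
\zeta=\eta\zeta_0,\qquad g_j(y,y')=g_j^0(y)+\eta^2\gamma_j(y)+\tfrac12\,y'\cdot P_j(y)\,y'\quad\text{for }(y,y')\in\R^{k+1}\times\R^2.
\]
Then $\nabla g_j(\theta)=(m_j,\hat m_j,\eta\mu_j)$ along $\theta=(\theta_0,\zeta)$, so all equations hold. On the convex set $\Theta=\{|y|<C,\ |y'|<C\eta\}$, with $C$ large, we have $\D^2g_j=\mathrm{diag}(\D^2g_j^0,P_j)+O(\eta)$. Hence $(a_j,g_j)$ are admissible for small $\eta$.
\end{proof}

\subsection{Passage to a finite network}

Consider species $X_{j,q}$ with $j\in\{1,\dots,k+2\}$ and $q\in\{-N,\dots,N\}^{k+3}$, together with all exchange reactions
\begin{equation}\label{eq:network}
X_{j,q+e}+X_{j',q'}\leftrightharpoons X_{j,q}+X_{j',q'+e},\qquad e\text{ a coordinate unit vector}.
\end{equation}
The involution $\sS$ changes the sign of the last two entries of $q$. In a positive equilibrium, the ratio of $c/w$ at $(j,q+e)$ and at $(j,q)$ depends only on $e$. Thus, for any fixed integer $N_0\ge1$, the manifold $\cM$ is parametrized by
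\begin{equation}\label{eq:equil}
c_{j,q}=w_{j,q}\exp(\xi_j+q\cdot\theta/N_0).
\end{equation}
A basis of conserved quantities is given by the totals $\sum_qc_{j,q}$ and the components of $\sum_{j,q}c_{j,q}\,q/N_0$.

\begin{lem}\label{lem:approx}
Let $(a_j,g_j)$ be admissible and depend smoothly on a small parameter $p\in\R^m$. Let $\Theta'\subset\Theta$ be compact. Then there is a sequence of networks \eqref{eq:network} with the following properties. The constants $w$ and $\delta$ are positive, $\sS$-invariant and smooth in $p$, and all $\delta_{j,q}$ lie in a fixed compact subset of $]0,\infty[$. For suitable coordinates $\omega$ on $\cM$ and a suitable choice of $Q$, the functions $U_n=Qc$ and $V_n=QDc$ converge to $U$ and $V$. The convergence holds with all derivatives in $(\omega,p)$, locally uniformly for $\theta\in\Theta'$ and small $p$.
\end{lem}

\begin{proof}
At first we allow vanishing weights. For $l\le k$, give the weight $1$ to $X_{l,0}$ and $X_{l,N_0e_l}$, with diffusion coefficients $\delta_1^l$ and $\delta_2^l$. Give the weight $0$ to all other $X_{l,q}$. We use $c_1^l=\e^{\xi_l}$ and $c_2^l=\e^{\xi_l+\varphi^l}$ as coordinates. This yields exactly the corresponding terms in \eqref{eq:UV}.

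For $j=1,2$ put
\[
G_j(\theta)=\sum_qw_{k+j,q}\,\e^{q\cdot\theta/N_0},\qquad\tilde G_j(\theta)=\sum_q\delta_{k+j,q}w_{k+j,q}\,\e^{q\cdot\theta/N_0}.
\]
We use $\rho_j=n\sum_qc_{k+j,q}$ both as a coordinate and as a conserved quantity. The species $X_{k+j,q}$ then contribute
\[
\rho_j\big(1,\tfrac1n\nabla\log G_j\big)\ \text{ to }U_n,\qquad\rho_j\frac{\tilde G_j}{G_j}\big(1,\tfrac1n\nabla\log\tilde G_j\big)\ \text{ to }V_n.
\]
So we need $\frac1n\log G_j\to g_j$ and $\tilde G_j/G_j\to a_j$.

We drop the index $j$. Let $g^*$ be the Legendre transform of $g|_\Theta$. Let $\chi\ge0$ be an $\sS$-invariant cut-off that is supported in $\nabla g(\Theta)$ and equals $1$ near $\nabla g(\Theta')$, for all small $p$. Consider first
\[
G(\theta)=\int\chi(y)\,\e^{n(y\cdot\theta-g^*(y))}\dd y,\qquad\tilde G(\theta)=\int a(\nabla g^*(y))\,\chi(y)\,\e^{n(y\cdot\theta-g^*(y))}\dd y.
\]
The phase has the unique nondegenerate maximum $g(\theta)$ at $y=\nabla g(\theta)$. By Laplace's method with parameters, $n^{(k+3)/2}\e^{-ng}G$ converges in $\mathrm C^\infty$ to a positive function. The same expression with $\tilde G$ converges to $a$ times that function. This gives the required limits as $n\to\infty$.

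For fixed $n$, we replace the integrals by Riemann sums over $y=q/(nN_0)$. These converge in $\mathrm C^\infty$ as $N_0\to\infty$. They have the required form, with $\delta_{k+j,q}=a_j(\nabla g_j^*(y))$, once $N$ is large enough. Finally, we give all species of weight $0$ the diffusion coefficient $1$ and a sufficiently small common positive weight. A diagonal choice proves the lemma.
\end{proof}

\begin{prop}\label{prop:profile}
There are a network \eqref{eq:network} with $\sS$-invariant positive $w,\delta$ and a solution $c_*\in(H^{-2\alpha})^I$ of \eqref{eq:limit} in $\R^2\setminus\{0\}$ with values in $\cM$, such that $\sS c_*=c_*$ for $t\le0$ and $\sS c_*(1,0)\ne c_*(1,0)$.
\end{prop}

\begin{proof}
Let $\omega$ be the solution from Proposition \ref{prop:carrier}. We show that it persists under the approximation of Lemma \ref{lem:approx}.

\emph{Step 1: The linearization.}
The matrix $\D U(\omega)$ is invertible. Indeed, for fixed totals $c_1^l+c_2^l$ and $\rho_j$, the $\theta$-derivative of the last block of $U$ is positive definite. By Lemma \ref{lem:approx}, $A=\D V\,\D U^{-1}$ is a limit of matrices $\D F$ as in \eqref{eq:F}. So $A\in H^0$ has its eigenvalues in a compact subset of $]0,\infty[$. It commutes with $\sS$ for $t\le0$.

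Let $\mathcal X$ be the Hilbert space of even, $(-2\alpha)$-homogeneous vector functions $u$ with $u,u_t,u_x,u_{xx}\in\mathrm L^2_{\mathrm{loc}}(\R^2\setminus\{0\})$ and $\sS u=u$ for $t\le0$. Let $\mathcal Y$ be the space of even, $(-2\alpha-2)$-homogeneous $\mathrm L^2_{\mathrm{loc}}$-functions with the same symmetry. All norms are taken on $\{1<\ell<2\}$. The operator $\mathsf Lu=u_t-(Au)_{xx}$ satisfies the interior estimate
\[
\|u\|_{\mathcal X}\le C\big(\|\mathsf Lu\|_{\mathcal Y}+\|u\|_{\mathrm L^2}\big).
\]
Since $\mathcal X$ embeds compactly into $\mathrm L^2$, the range of $\mathsf L$ is closed.

We represent functionals on $\mathcal Y$ by $f\mapsto\int_{1<\ell<2}\Psi\cdot f$, where $\Psi$ is homogeneous of degree $2\alpha-1$ and has the same symmetries as $f$. The integrand has degree $-3$, so the boundary terms cancel when we integrate by parts. If $\Psi$ annihilates the range of $\mathsf L$, then
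\begin{equation}\label{eq:adjoint}
\Psi_t+A^{\mathrm T}\Psi_{xx}=0\qquad\text{in }\{t>0\}\text{ and in }\{t<0\}.
\end{equation}
By homogeneity, these are linear ordinary differential equations for $\Psi(\pm1,\cdot)$. Thus $\Psi$ is smooth in both half-planes, and the range of $\mathsf L$ has finite codimension.

\emph{Step 2: Varying $a_j$ and $g_j$.}
Suppose that $\Psi$ also annihilates the variations of $U(\omega)_t-V(\omega)_{xx}$ caused by all $\sS$-invariant variations of $a_j$ and $g_j$. We show that $\Psi=0$. Write $\Psi=((\Psi^l)_l,(\hat\Psi^j)_j,\Psi^\theta)$ according to the blocks in \eqref{eq:UV}.

By the two properties in Proposition \ref{prop:carrier}, we can use variations of $g_j$ of the form $\gamma(y)+\frac12y'\cdot P(y)y'$ with symmetric $P$. They change $\nabla g_j(\theta(s))$ by an arbitrary test function on $]0,\pi/2[$. They also realize every test function on $]{-\pi/2},0[$ whose $\zeta$-part vanishes, and there the $\zeta$-part of $\Psi$ vanishes as well. Hence
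\[
\Psi^\theta_t+a_j\Psi^\theta_{xx}=0\qquad\text{for }j=1,2.
\]
Since $a_1<a_2$, we get $\Psi^\theta_t=\Psi^\theta_{xx}=0$. Variations of $a_j$ now give $\hat\Psi^j_{xx}=0$.

Equation \eqref{eq:adjoint} says that $\Psi_t\cdot\D U+\Psi_{xx}\cdot\D V=0$. Its $\rho_j$-component gives $\hat\Psi^j_t=0$. Its $c_i^l$-components then give $\Psi^l_t+\delta_i^l\Psi^l_{xx}=0$ for $i=1,2$, and hence $\Psi^l_t=\Psi^l_{xx}=0$. So the even function $\Psi$ is constant in each half-plane. Its degree $2\alpha-1$ is nonzero, and therefore $\Psi=0$.

\emph{Step 3: Persistence.}
By Steps 1 and 2, finitely many variations of $(a_j,g_j)$ span a complement of the range of $\mathsf L$. They define a family $(a_{j,p},g_{j,p})$ that is affine in $p$ and admissible for small $p$. Consider
\[
\mathcal N(u,p)=U_p(\tilde\omega)_t-V_p(\tilde\omega)_{xx}\in\mathcal Y,\qquad\tilde\omega=\omega+\D U(\omega)^{-1}u,\quad u\in\mathcal X.
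\]
In one space dimension, elements of $\mathcal X$ are H\"older continuous, and their $x$-derivatives lie in $\mathrm L^4_{\mathrm{loc}}$. Hence $\mathcal N$ is of class $\mathrm C^1$ near $(0,0)$. Moreover, $\mathcal N(0,0)=0$ and $\D\mathcal N(0,0)$ is surjective.

The maps $\mathcal N_n$ built in the same way from $U_n,V_n$ converge to $\mathcal N$ in $\mathrm C^1$ near $(0,0)$. By the contraction principle, applied with a right inverse of $\D\mathcal N(0,0)$, they have zeros $(u_n,p_n)\to(0,0)$. We fix a large $n$ and let $c_*$ be the corresponding equilibrium \eqref{eq:equil}. Then $Qc_*$ solves \eqref{eq:F}, and it is smooth off the origin by parabolic regularity. The component $\zeta$ vanishes for $t\le0$. By uniform convergence it does not vanish at $(1,0)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:local}

It remains to transfer $u_*=Qc_*$ to a bounded interval. We work on $[-1,1]\times\mathbb T_L$, where $\mathbb T_L=\R/2L\mathbb Z$ is identified with $[-L,L]$ and $L$ is large. All functions in this section are even in $x$ and $\sS$-invariant for $t\le0$. Constants do not depend on $L$.

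\subsection{An approximate solution}

We have $u_*(0,x)=|x|^{-2\alpha}u_\infty$ with $u_\infty\in\mathcal O$. Let $\chi_0$ be a cut-off on the scale $L$ that equals $1$ for $|x|\le L/2$ and vanishes for $|x|\ge3L/4$. Put
\begin{gather*}
u^0=\big(\chi_0|x|^{-2\alpha}+(1-\chi_0)L^{-2\alpha}\big)u_\infty,\qquad\bar V=F(u^0)+\chi_0\big(F(u_*)-F(u_*(0,\cdot))\big),\\
\bar u=u^0+\int_0^t\bar V_{xx}\dd t'.
\end{gather*}
Then $\bar u_t=\bar V_{xx}$. For $|x|\le L/2$ we have $\bar u=u_*$ and $\bar V=F(u_*)$. For $|x|\ge L/2$, the differences $\bar u-u^0$ and $\bar V-F(u^0)$ and their time derivatives are $O(L^{-2\alpha-2})$, and each $x$-derivative gains a factor $L^{-1}$. In particular, $\ell^{2\alpha}\bar u$ stays in a compact subset of $\mathcal O$. We put $\bar A=\D F(\bar u)$ and $f_0=F(\bar u)-\bar V$.

For $m=0,2$ and $\beta\in\R$ we define
\[
\|z\|_{m,\beta}=\sup_{(t_0,x_0)\ne0}\ell_0^{-\beta}\,\big\|z(t_0+\ell_0^2\,\cdot\,,\,x_0+\ell_0\,\cdot\,)\big\|_{\mathrm C^{m+1/2}},\qquad\ell_0=\ell(t_0,x_0).
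\]
The norm on the right is the parabolic H\"older norm on $[-\frac1{100},0]\times[-\frac1{10},\frac1{10}]$, restricted to the time interval under consideration. The bounds above give
\begin{equation}\label{eq:error}
\|f_0\|_{0,\beta-2}\le CL^{-3/2}L^{-(\beta-2+2\alpha)}.
\end{equation}

\subsection{The linear problem}

The self-similar solution is unstable, so the initial value cannot be prescribed in the following statement.

\begin{prop}\label{prop:linear}
There is $\beta>3$ such that, for all large $L$, there is a linear map $\mathcal G:f\mapsto z$ with
\[
z_t=\bar Az_{xx}+f\quad\text{in }([-1,1]\times\mathbb T_L)\setminus\{0\},\qquad\|z\|_{2,\beta}\le C\|f\|_{0,\beta-2}.
\]
\end{prop}

\begin{proof}
We write $\|f\|=\|f\|_{0,\beta-2}$ and $A=\D F(u_*)$.

\emph{Step 1: Removing the unstable modes.}
Let $X$ be the space of even, $\sS$-invariant continuous functions on $\R$ with $\e^{-|x|}z(x)\to0$ at infinity, with the norm $\sup\e^{-|x|}|z|$. For $z_0\in X$, solve $z_t=Az_{xx}$ on $\R$ with $z(-1)=z_0$, and put $\cT z_0(x)=z(-1/4,x/2)$. The Gaussian bounds give
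\[
|\cT z_0|+|\partial_x\cT z_0|\le C\e^{|x|/2}\|z_0\|_X.
\]
So $\cT$ is compact. We fix $\beta>3$, as large as required in Step 3, such that no eigenvalue of $\cT$ has modulus $2^{-\beta}$. Let $\Pi$ be the spectral projection for the eigenvalues of larger modulus. It has finite rank. By density there is a space $\mathcal V\subset\mathrm C_c^\infty\cap X$ that $\Pi$ maps isomorphically onto $\Pi X$.

For $p\in\mathcal V$, let $z$ solve the equation on $[-1,0[\,\times\mathbb T_L$ with $z(-1)=p$. Let $\chi$ be a cut-off that equals $1$ for $|x|\le L/4$ and is supported in $|x|<L/2$. Then $\chi z$ solves the equation on $\R$ with coefficient $A$ and source $\chi f-A(2\chi_xz_x+\chi_{xx}z)$. Since $A$ is $0$-homogeneous, the functions $z_n(x)=(\chi z)(-4^{-n},2^{-n}x)$ satisfy
\[
z_{n+1}=\cT z_n+h_n,\qquad z_0=p,
\]
where the Duhamel terms $h_n$ are linear in $(p,f)$.

The source $\chi f$ contributes at most $C2^{-n\beta}\|f\|$ to $\|h_n\|_X$. For the commutator, we iterate the rescaled parabolic estimates on the torus. This gives the crude bound
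\[
|z|+|z_x|\le C^{n+1}(|p|+L^\beta\|f\|)\qquad\text{for }t\le-4^{-n-1}.
\]
The commutator is supported in $|x|\ge L/4$, where the weight of $X$ supplies the factor $\exp(-2^nL/4)$. Therefore
\[
\|h_n\|_X\le2^{-n\beta}\big(C\|f\|+o(1)|p|\big)\qquad\text{as }L\to\infty,
\]
uniformly in $n$. For large $L$, the linear equation
\[
\Pi p+\sum_{n\ge0}(\cT|_{\Pi X})^{-n-1}\Pi h_n=0
\]
thus has a unique solution $p\in\mathcal V$, and $|p|\le C\|f\|$. With this choice,
\[
z_n=\cT^n(1-\Pi)p+\sum_{j<n}\cT^{n-1-j}(1-\Pi)h_j-\sum_{j\ge n}(\cT|_{\Pi X})^{n-1-j}\Pi h_j.
\]
The spectral gap yields $\|z_n\|_X\le C2^{-n\beta}\|f\|$. The Gaussian bounds cover the intermediate times. For every $R\ge1$ and $L\ge4R$ we conclude
\begin{equation}\label{eq:inner}
|z|\le C_R\|f\|\,\ell^\beta\qquad\text{for }|x|\le R\sqrt{-t}.
\end{equation}

\emph{Step 2: The estimate for $t\le0$.}
We work on $[-1,t_1]$ with $t_1<0$, where $\|z\|_{2,\beta}$ is finite. For $|x|>R\sqrt{-t}$ we integrate $z_t$ from $t_0=\max(-1,-x^2/R^2)$ to $t$. The value $z(t_0,x)$ is controlled by \eqref{eq:inner} or by $|p|$, and $t-t_0\le x^2/R^2$. Hence
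\[
\sup\ell^{-\beta}|z|\le C_R\|f\|+CR^{-2}\|z\|_{2,\beta}.
\]
The rescaled Schauder estimates give $\|z\|_{2,\beta}\le C(\sup\ell^{-\beta}|z|+\|f\|)$, with $C$ independent of $R$ and $t_1$. We fix a large $R$ and let $t_1\to0$. This proves the estimate on $[-1,0]$.

\emph{Step 3: The estimate for $t\ge0$.}
Let $\Xi$ be the symmetric positive definite solution of $\Xi\bar A+\bar A^{\mathrm T}\Xi=\mathrm{Id}$. It is uniformly bounded and uniformly positive, and
\[
|\Xi_t|\le C\ell^{-2},\qquad|\Xi_x|+|\bar A_x|\le C\ell^{-1}.
\]
For $K\ge1$ and $r>0$ we define
\[
\sigma=\Big(\frac{2L}\pi\sin\frac{\pi x}{2L}\Big)^2+Kt,\qquad W=\Big(\frac\sigma{r^2}\Big)^{-\beta}\Big(1+\frac\sigma{r^2}\Big)^{-1}.
\]
Then $W_t\le-\beta KW/\sigma$, $|W_x|\le2(\beta+1)W/\sqrt\sigma$ and $\ell^{-2}\le2K/\sigma$.

For small $\eta>0$, solve the equation on $[\eta,1]$, with the function $z(0,\cdot)$ from Step 2 as datum at time $\eta$. Integration by parts and Young's inequality give
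\[
\frac{\mathrm d}{\mathrm dt}\int W\,z\cdot\Xi z\dd x\le\big(-c_0\beta K+CK+C\beta^2\big)\int\frac W\sigma|z|^2\dd x+C\int W|z||f|\dd x.
\]
Here $c_0>0$ and $C$ do not depend on $\beta,K,r,L,\eta$. We require $\beta\ge4C/c_0$, and we then fix $K\ge4C\beta/c_0$. From now on constants may depend on $\beta$ and $K$, and $\sigma$ is comparable to $\ell^2$. We obtain
\[
\int_\eta^1\!\!\int W\ell^{-2}|z|^2\le C\int W(\eta,\cdot)\,|z(0,\cdot)|^2+C\int_\eta^1\!\!\int W\ell^2|f|^2\le C\|f\|^2r^{2\beta+1}.
\]
Thus the integral of $|z|^2$ over $\{r/2\le\ell\le2r\}$ is at most $C\|f\|^2r^{2\beta+3}$, for every $r$.

Since $\beta>3$, the datum $z(0,\cdot)$ also satisfies the weighted H\"older bounds on the scale $\ell(\eta,x)$. The local Schauder estimates therefore give $\|z\|_{2,\beta}\le C\|f\|$ on $[\eta,1]$, uniformly in $\eta$. Letting $\eta\to0$, we obtain a solution that continues the one from Step 2. The weighted energy inequality shows that this continuation is unique in the class $\|z\|_{2,\beta}<\infty$. Hence it depends linearly on $f$.
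\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the network from Proposition \ref{prop:profile} and look for a solution $u=\bar u+z_{xx}$ of \eqref{eq:F}. It suffices to solve $z_t=F(\bar u+z_{xx})-\bar V$. So we seek a fixed point of
\[
z\mapsto\mathcal G\big(f_0+\mathsf N(z_{xx})\big),\qquad\mathsf N(y)=F(\bar u+y)-F(\bar u)-\bar Ay.
\]
Put $\Lambda=L^{\beta-2+2\alpha}$. Near $\bar u$, homogeneity gives $|\D^mF|\le C_m\ell^{2\alpha(m-1)}$. As long as $\Lambda\|y\|_{0,\beta-2}$ and $\Lambda\|\tilde y\|_{0,\beta-2}$ are small, it follows that
\[
\|\mathsf N(y)-\mathsf N(\tilde y)\|_{0,\beta-2}\le C\Lambda\big(\|y\|_{0,\beta-2}+\|\tilde y\|_{0,\beta-2}\big)\|y-\tilde y\|_{0,\beta-2}.
\]
By \eqref{eq:error} and Proposition \ref{prop:linear}, the map is a contraction of the ball $\{\Lambda\|z\|_{2,\beta}\le1/L\}$ for large $L$. Its fixed point gives a solution $u$ with
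\begin{equation}\label{eq:close}
|u-\bar u|\le CL^{-1}(\ell/L)^{\beta-2+2\alpha}\,\ell^{-2\alpha}.
\end{equation}
So $\ell^{2\alpha}u$ stays in a compact subset of $\mathcal O$. By rescaled parabolic regularity, $u$ is smooth for $t>-1$ away from the origin, and $|u_x|\le C\ell^{-2\alpha-1}$ for $t\ge-1/2$. Being even and periodic, it satisfies the no-flux conditions at $x=\pm L$.

Let $c^+$ be the function with values in $\cM$ and $Qc^+=u$, and put $c^-=\sS c^+$. Both solve \eqref{eq:limit} off the origin, and all their components are comparable to $\ell^{-2\alpha}$. They coincide for $t\le0$. By \eqref{eq:close},
\[
t^\alpha\big(c^+(t,0)-c^-(t,0)\big)\to c_*(1,0)-\sS c_*(1,0)\ne0\qquad\text{as }t\searrow0.
\]
Hence they differ at all times in some interval $]0,t_2]$.

It remains to check Definition \ref{def:sol} across $t=0$. We have $c_i^\pm\le C|x|^{-2\alpha}$ with $2\alpha<1$. So $c^\pm$ is continuous in time with values in $\mathrm L^1$, and $\cE(c^\pm(t))$ is continuous. In particular, the weak formulations for $t<0$ and $t>0$ combine. For $t\ne0$, the vector $\log(c^\pm/w)$ is orthogonal to $\partial_tc^\pm-Dc^\pm_{xx}\in\ker Q$. Therefore
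\[
\frac{\mathrm d}{\mathrm dt}\cE(c^\pm)=-\int\sum_i\delta_i\frac{|\partial_xc_i^\pm|^2}{c_i^\pm}\dd x.
\]
The integrand is at most $C\ell^{-2\alpha-2}$, which is integrable in space and time. This proves \eqref{eq:EDB}. Finally, we restrict to $[-1/2,t_2]$, shift the time, and rescale $(t,x)$ parabolically so that the interval becomes $]{-1},1[$.
\end{proof}

\section{Remarks on other domains and networks}

Theorems \ref{thm:main} and \ref{thm:limit} extend to every dimension. On a cylinder $]{-1},1[\,\times\Omega'$ or on a torus, one takes solutions that depend on one variable only. Since \eqref{eq:limit} is $1$-homogeneous, the total mass can be normalized to one.

Two different diffusion coefficients are enough. Choose $\delta_-<\min_i\delta_i$ and $\delta_+>\max_i\delta_i$. Split each species $X_i$ into two isomers $X_i^\pm$ with coefficients $\delta_\pm$ and positive weights $w_i^\pm$ such that
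\[
w_i^-+w_i^+=w_i,\qquad\delta_-w_i^-+\delta_+w_i^+=\delta_iw_i.
\]
Allow all isomeric variants of the reactions, and add the binary reactions $X_i^-+X_i^+\leftrightharpoons2X_i^+$. On the slow manifold, each pair then diffuses with the mixed coefficient $\delta_i$, as in \cite{BH,Ste}, so $F$ is unchanged. If instead all diffusion coefficients are equal, \eqref{eq:F} is the heat equation and no singularity occurs.

We close with two limitations. First, our networks are finite but their size is not explicit, and the construction gives no information on small networks such as $X_1+X_2\leftrightharpoons X_3$. Second, the non-convergence in Theorem \ref{thm:limit} uses $\eps$-dependent well-prepared data. We do not decide whether the solutions starting from the fixed smooth datum $c^\pm(0)$ converge after time $T$, or whether their limit depends on the rates $\kappa_r$.

\end{document}
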